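# Minimax Separation Rates in Testing a Smooth Nonlinear Hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two sequences $x,y\in\ell_2$ are observed in Gaussian noise of level $n^{-1/2}$, and we test whether $y=F(x)$ for a known map $F$ of Hölder smoothness $s\ge2$. The nuisance parameter $x$ has Sobolev regularity $\alpha>0$. Under the alternative, the residual $y-F(x)$ has Sobolev regularity $t>0$. We prove that the minimax separation rate, in the worst case over $F$, is
$$n^{-\frac{2t}{4t+1}}+n^{-\frac{s\alpha}{2\alpha+1}}+n^{-\kappa},\qquad \frac1\kappa=1+\frac1{4\alpha}+\frac1{4\max\{t,2\alpha\}},$$
with no logarithmic factors. The third term couples the two regularities and persists for infinitely smooth $F$. We also treat the hypothesis that a mean vector lies on an $m$-dimensional $C^s$ submanifold of $\mathbb R^d$. For $d\le cn$ the worst-case rate is $(d-m)^{1/4}n^{-1/2}+(m/n)^{s/2}$, and we determine when it agrees with that of a linear hypothesis, including the constant.

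**MSC:** 62G10. **Keywords:** minimax hypothesis testing, composite null hypothesis, Gaussian sequence model, nonlinear constraint, submanifold.

## 1 Introduction

Let $n\in\mathbb N$ and let $x,y\in\ell_2$ be unknown. We observe
$$X_i=x_i+n^{-1/2}\xi_i,\qquad Y_i=y_i+n^{-1/2}\xi_i',\qquad i\ge1,$$
where all noise variables are independent and standard normal. One may think of $x$ and $y$ as the input and output of a system, both measured with error. We want to check a proposed model $F:\ell_2\to\ell_2$ of that system.

**Testing problem.** Write $\mathcal E_a=\{z:\sum_i i^{2a}z_i^2\le1\}$ and fix $\alpha,t>0$. Assuming $x\in\mathcal E_\alpha$, we consider
$$H_0:\ y=F(x)\qquad\text{vs.}\qquad H_1:\ y-F(x)\in\mathcal E_t,\quad \|y-F(x)\|\ge\rho. \tag{1.1}$$
For Lipschitz $F$, the norm of the residual is comparable to the distance from $(x,y)$ to the null set. The *risk* of a possibly randomised test is the sum of its largest type I and type II error probabilities. For $\eta\in(0,1)$, let $\rho_F^*(\eta)$ be the infimum of all $\rho$ for which some test has risk at most $\eta$. We seek the order of
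$$\rho^*(\eta)=\sup_{F\in C^s(L)}\rho_F^*(\eta),$$
where $C^s(L)$ is the Hölder class defined in Section 2.

**Related questions and literature.** For $F=0$, problem (1.1) is signal detection, with rate $n^{-2t/(4t+1)}$ [13]. General results for composite hypotheses either require the null to have small entropy or pay the price of estimating it; see [5, 8] and [9, Section 6.2]. In our problem this approach gives
$$n^{-\frac{2t}{4t+1}}\lesssim\rho^*(\eta)\lesssim n^{-\frac{2t}{4t+1}}+n^{-\frac{\alpha}{2\alpha+1}}, \tag{1.2}$$
which leaves a polynomial gap when the nuisance parameter is rough.

Both extremes are known to occur for particular hypotheses. Testing membership in a smoothness ball is no harder than signal detection [6, 10], whereas testing positivity, monotonicity or convexity can be nearly as hard as estimation [14]. Hypotheses defined by one quadratic functional are studied in [7]. For convex sets with rounded boundary, the rates in [4] improve with the radius of curvature, up to a logarithmic gap. Curvature also yields valid critical values for minimum distance tests [2].

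The closest work concerns the estimation of a single real-valued smooth functional. Smoothness thresholds for root-$n$ estimation go back to [12, 17]. In $\mathbb R^m$, with $m\le n$, the worst-case rate is $n^{-1/2}+(m/n)^{s/2}$ [16]. The rate $n^{-4\alpha/(4\alpha+1)}$ for quadratic functionals at low regularity goes back to [3].

We close the gap in (1.2) for all $\alpha,t>0$ and $s\ge2$. To our knowledge, the rate was not known for smooth hypotheses with infinitely many constraints, or for submanifolds of growing dimension and codimension.

## 2 Setting

Unless stated otherwise, constants, including those implicit in $\lesssim$ and $\asymp$, depend only on $\alpha,t,s,L,\eta$.

**Smooth maps.** Fix $s\ge2$ and $L>0$, and put $k=\lceil s\rceil-1$. A map from an open convex subset of a Hilbert space into a Hilbert space belongs to $C^s(L)$ if it is $k$ times Fréchet differentiable and
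$$\|D^jF(x)\|\le L\quad(1\le j\le k),\qquad \|D^kF(x)-D^kF(x')\|\le L\|x-x'\|^{s-k}.$$
The norm of a multilinear map is the supremum of its length over unit arguments. Thus $DF$ is $L$-Lipschitz, and
$$\Big\|F(x_0+h)-\sum_{j=0}^k\frac1{j!}D^jF(x_0)[h,\dots,h]\Big\|\le L\|h\|^s. \tag{2.1}$$

We fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Each derivative of $x\mapsto\chi(\|x\|^2)$ is bounded independently of the dimension.

**Splitting the observation.** Let $Z$ be an observation with noise variance $1/n$, and let $w_i>0$ be finitely many weights summing to one. With independent standard Gaussian sequences $\zeta_i$, the variables
$$Z+n^{-1/2}\Big(w_i^{-1/2}\zeta_i-\sum_jw_j^{1/2}\zeta_j\Big)$$
are independent observations of the same mean, with noise variances $1/(nw_i)$. We call them *copies*.

**The linear benchmark.** Put
$$\beta_q(z)=\min_{u\ge0}\big\{\mathbb P(\chi_q^2>u)+\mathbb P(\chi_q^2(z^2)\le u)\big\}.$$
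We use the following classical facts [13]. The number $\beta_q(z)$ is the minimax risk for testing $\theta=0$ against $\|\theta\|\ge z$ from $N(\theta,I_q)$. It is also the least sum of errors against the uniform prior on the sphere of radius $z$. The function $\beta_q$ is continuous and strictly decreasing, and
$$\beta_q^{-1}(\eta)^2/\sqrt{2q}\longrightarrow2\Phi^{-1}(1-\eta/2)\qquad(q\to\infty). \tag{2.2}$$
Hence a linear hypothesis of codimension $q$ has separation distance
$$\rho_{\rm lin}(\eta):=n^{-1/2}\beta_q^{-1}(\eta)\asymp q^{1/4}n^{-1/2}. \tag{2.3}$$

## 3 Main results

Define
$$\rho_n=\max\Big\{n^{-\frac{2t}{4t+1}},\ n^{-\frac{s\alpha}{2\alpha+1}},\ n^{-\kappa}\Big\},\qquad \frac1\kappa=1+\frac1{4\alpha}+\frac1{4\max\{t,2\alpha\}}.$$

### 3.1 Upper bound

**The test.** We expand $F$ around a pilot estimate and insert independent copies into the Taylor terms. These terms may have infinite variance, so we split them into frequency blocks and discard a block when its noise exceeds its possible mean. Such expansions and truncations come from functional estimation [15, 17, 18]. Here noise is measured by the Frobenius norm of a covariance matrix, which governs the fluctuations of the test statistic.

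Let $\Pi_q$ project onto the first $q$ coordinates, and set
$$q=\lceil\rho_n^{-1/t}\rceil,\qquad m_0=\lceil n^{1/(2\alpha+1)}\rceil,\qquad J=1+\lceil\alpha^{-1}\log_2n\rceil.$$
Let $P_0$ project onto coordinates $1,\dots,n$. For $1\le l\le J$, let $P_l$ project onto the coordinates in $(2^{l-1}n,2^ln]$.

Consider $\ell\in\{0,\dots,J\}^j$, $j\le k$, with $p\ge2$ nonzero entries. List the corresponding numbers $2^{\ell_i}n$ as $d_1\ge\dots\ge d_p$, and put
$$b(\ell)=(d_1\cdots d_p)^{-\alpha},\qquad \nu(\ell)=n^{-p/2}(d_2\cdots d_p)^{1/2}\min\{q,d_1\}^{1/4}.$$
Let $\Lambda_j$ consist of those $\ell$ that have at most one nonzero entry or satisfy $\nu(\ell)\le b(\ell)$.

Split each of $X$ and $Y$ into $2k+1$ copies with equal weights. Denote the copies of $X$ by $X^0$ and $X^{a,i}$, where $a\in\{1,2\}$ and $1\le i\le k$, and take two copies $Y^1,Y^2$ of $Y$. With $x_0=\Pi_{m_0}X^0$ and $Z_{a,i}=X^{a,i}-x_0$, define
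$$\widehat g_a=\Pi_q\Big(Y^a-F(x_0)-\sum_{j=1}^k\frac1{j!}\sum_{\ell\in\Lambda_j}D^jF(x_0)[P_{\ell_1}Z_{a,1},\dots,P_{\ell_j}Z_{a,j}]\Big).$$
The test is
$$\varphi=\mathbf 1\{\langle\widehat g_1,\widehat g_2\rangle>C_*\rho_n^2\}. \tag{3.1}$$

**Theorem 3.1.** *There are constants $C_*,C$ such that, for every $n$ and every $F\in C^s(L)$, the test (3.1) has risk at most $\eta$ whenever $\rho\ge C\rho_n$. In particular, $\rho^*(\eta)\lesssim\rho_n$.*

### 3.2 Remark on the relation to functional estimation

The scalar theory suggests adding three rates: the detection rate, the $s$-th power of the estimation rate, and the quadratic functional rate $n^{-4\alpha/(4\alpha+1)}$. That guess is wrong in general, because $\kappa<4\alpha/(4\alpha+1)$.

For example, take $\alpha=1/8$, $t=1$ and $s=4$. Then (1.2) places the rate between $n^{-2/5}$ and $n^{-1/10}$, and the guess is $n^{-1/3}$. The true rate is $n^{-4/13}$.

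The reason is that a quadratic map of bounded norm on $\mathbb R^{m}$ can have $q\lesssim m$ nearly uncorrelated components, each estimated with noise $\sqrt m/n$. Detecting a departure in an unknown direction among them costs $q^{1/4}\sqrt m/n$. Balancing this against $m^{-2\alpha}$, subject to $q^t\le m^{2\alpha}$, gives $\kappa$.

### 3.3 Lower bound

**Theorem 3.2.** *There are $c>0$ and $n_0$ such that, for each $n\ge n_0$, some $F\in C^s(L)$ makes every test of (1.1) with $\rho=c\rho_n$ have risk greater than $\eta$. Consequently,*
$$\rho^*(\eta)\asymp n^{-\frac{2t}{4t+1}}+n^{-\frac{s\alpha}{2\alpha+1}}+n^{-\kappa}.$$
*The lower bound $n^{-\kappa}$ is attained by a map that is quadratic on the unit ball.*

Thus the signal detection rate is attainable uniformly over $C^s(L)$ if and only if
$$\min\Big\{\frac{s\alpha}{2\alpha+1},\kappa\Big\}\ge\frac{2t}{4t+1}.$$

## 4 Alternative settings

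**Submanifolds.** Suppose now that $Y\sim N(\theta,I_d/n)$. We test $\theta\in M$ against $\operatorname{dist}(\theta,M)\ge\rho$, with no global division into input and output coordinates.

Let $1\le m<d$ and $q=d-m$. Let $\mathcal M$ be the class of nonempty closed sets $M\subset\mathbb R^d$ with the following property. For each $p\in M$ there are an $m$-dimensional subspace $T_p$ and a map $F_p\in C^s(L)$ from its open unit ball to $T_p^\perp$ such that $F_p(0)=0$, $DF_p(0)=0$ and
$$M\cap B(p,1)=\{p+x+F_p(x):\|x\|<1\}\cap B(p,1).$$
Here $B(p,1)$ is the open ball. Similar classes are used in manifold estimation [1]. Let $\rho_{\mathcal M}(\eta)$ be the supremum over $M\in\mathcal M$ of the minimax separation distance.

**Theorem 4.1.** *Let $0<\varepsilon<1-\eta$.*

*(a) There are $c,C>0$, depending only on $s,L,\eta,\varepsilon$, such that $d\le cn$ implies*
$$\rho_{\mathcal M}(\eta+\varepsilon)\le(1+\varepsilon)\rho_{\rm lin}(\eta)+C(m/n)^{s/2}.$$

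*(b) Always $\rho_{\mathcal M}(\eta)\ge\rho_{\rm lin}(\eta)$. For $m\le n$, with $c=c(s,L)>0$,*
$$\rho_{\mathcal M}(\eta)\ge\min\{\rho_{\rm lin}(\eta+\varepsilon),\sqrt{m/n}\}+c\,\varepsilon^{2s/m}(m/n)^{s/2}.$$

*(c) There is $C$ such that $\rho_{\mathcal M}(\eta)\asymp\sqrt{d/n}$ whenever $d\ge Cn$.*

**Corollary 4.2.** *For $d\le cn$,*
$$\rho_{\mathcal M}(\eta)\asymp(d-m)^{1/4}n^{-1/2}+(m/n)^{s/2}.$$
*Along any sequence with $d/n\to0$,*
$$\frac{\rho_{\mathcal M}(\eta)}{\rho_{\rm lin}(\eta)}\to1\quad\Longleftrightarrow\quad\frac{m^s}{n^{s-1}\sqrt{d-m}}\to0.$$

**The likelihood ratio test.** For $s>2$, rejecting for large $\operatorname{dist}(Y,M)$ does not attain this rate in general. Let $M$ be the centred sphere of radius $R$ in $\mathbb R^{m+1}\subset\mathbb R^d$. It belongs to $\mathcal M$ for large $R=R(s,L)$. Suppose $\sqrt n\ll m\le n$, and put $h=m/(8Rn)$.

Couple the observations at $Re_1$ and $(R-h)e_1$ through the same noise $\xi$. With probability tending to one, $|\xi_1|\le h\sqrt n$ and $\sum_{i=2}^{m+1}\xi_i^2\ge m/2$. The first $m+1$ coordinates under the alternative then have squared norm at least
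$$(R-2h)^2+m/(2n)\ge R^2,$$
and at most their squared norm under the null. The alternative observation is therefore the closer one to $M$. For every choice of critical value, the risk at separation $h\asymp m/n$ is at least $1-o(1)$.

**Open problems.** Our upper bounds hold for every hypothesis in the class, while the least favourable hypotheses depend on $n$. We do not determine the rate for each fixed $F$, or the cost of adapting to $\alpha$ and $t$. We also leave open where the transition between parts (a) and (c) of Theorem 4.1 lies within the range $d\asymp n$. For $m<d/2$, our example in (c) is disconnected.

## 5 Proof of Theorem 3.1

### 5.1 General preparations

For a square-integrable random vector $V\in\mathbb R^q$, put
$$\|V\|_*=\|\operatorname{Cov}V\|_{\rm F}^{1/2},$$
where $\|\cdot\|_{\rm F}$ is the Frobenius norm. This is the Schatten 4-norm of the operator $u\mapsto\langle u,V-\mathbb EV\rangle$ from $\mathbb R^q$ to $L_2(\mathbb P)$, so it satisfies the triangle inequality.

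**Lemma 5.1.** *Let $A$ be a $j$-linear map of norm at most one with values in $\mathbb R^q$. Let $\zeta_i$ be independent standard Gaussian vectors of dimensions at most $d_i$. Then $V=A[\zeta_1,\dots,\zeta_j]$ satisfies*
$$\|\operatorname{Cov}V\|_{\rm op}\le d_2\cdots d_j,\qquad \|V\|_*\le(d_2\cdots d_j)^{1/2}\min\{q,d_1\}^{1/4}.$$

*Proof.* Fix a unit vector $u$. Given $\zeta_2,\dots,\zeta_j$, the variable $\langle u,V\rangle$ is a linear form in $\zeta_1$ of norm at most $\prod_{i\ge2}\|\zeta_i\|$. This proves the first bound. The trace of $\Gamma=\operatorname{Cov}V$ is at most $q\|\Gamma\|_{\rm op}$ and also at most $\mathbb E\prod_i\|\zeta_i\|^2\le d_1\cdots d_j$. Now use $\|\Gamma\|_{\rm F}^2\le\|\Gamma\|_{\rm op}\operatorname{tr}\Gamma$. ∎

The variance of our statistic grows with the unknown signal. As in [10], that growth is absorbed by the excess of the mean over the threshold.

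**Lemma 5.2.** *Suppose $\mathbb ES=\lambda^2$ and $\operatorname{Var}S\le7(v^4+v^2\lambda^2)$, with $\lambda\ge0$ and $v>0$. Let $A\ge2$. If $\lambda\le v$, then $\mathbb P(S>A^2v^2)\le7/A^2$. If $\lambda\ge2Av$, then $\mathbb P(S\le A^2v^2)\le7/A^2$.*

*Proof.* Chebyshev's inequality bounds the two probabilities by $14/(A^2-1)^2$ and $14v^2\lambda^2/(3\lambda^2/4)^2$, respectively. ∎

### 5.2 Bounds on the individual terms

Put $h=x-x_0$. Since $\mathbb E\|h\|^2\le(2k+1)m_0/n+m_0^{-2\alpha}$, with probability at least $1-\eta/4$ we have
$$\|h\|\lesssim n^{-\alpha/(2\alpha+1)}\le1. \tag{5.1}$$
We condition on $X^0$ and work on this event. Because $m_0\le n$,
$$\|P_lh\|=\|P_lx\|\lesssim(2^ln)^{-\alpha}\qquad(l\ge1). \tag{5.2}$$
Dropping the index $a$, write
$$V_\ell=\Pi_qD^jF(x_0)[P_{\ell_1}Z_1,\dots,P_{\ell_j}Z_j].$$

**Lemma 5.3.** *If $\ell$ has at least two nonzero entries, then $\|\mathbb EV_\ell\|\lesssim b(\ell)$ and $\|V_\ell\|_*\lesssim\nu(\ell)$. For each $j$, the sum of all remaining $V_\ell$ has $\|\cdot\|_*\lesssim q^{1/4}n^{-1/2}$.*

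*Proof.* The $Z_i$ are independent with mean $h$, so the bound on the mean follows from (5.1) and (5.2).

Write each argument as its mean plus noise and expand multilinearly. Consider the term with noise in a nonempty set $I$ of positions, and choose $i_*\in I$ with the largest $\ell_i$. By Lemma 5.1 and (5.1), its $\|\cdot\|_*$ is at most a constant times
$$n^{-1/2}\min\{q,2^{\ell_{i_*}}n\}^{1/4}\prod_{i\in I\setminus\{i_*\}}2^{\ell_i/2}.$$
This expression does not decrease when $I$ is enlarged, and it equals $\nu(\ell)$ for $I=\{1,\dots,j\}$.

The remaining $V_\ell$ combine into $j+1$ terms. In one, every argument is projected by $P_0$. In each of the others, one argument is projected by $P_1+\dots+P_J$ and the rest by $P_0$. Expand as before, taking the exceptional argument as the first argument in Lemma 5.1 whenever it carries noise. All other arguments have dimension $n$, so each term contributes $O(q^{1/4}n^{-1/2})$. ∎

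### 5.3 Summation over the blocks

**Lemma 5.4.** *Summing over all $j\le k$ and all $\ell$ with at least two nonzero entries,*
$$\sum_\ell\min\{b(\ell),\nu(\ell)\}\lesssim\rho_n.$$

*Proof.* Put $m=\rho_n^{-1/(2\alpha)}$. Since $\rho_n\ge n^{-\kappa}$,
$$n^{-1}m^{1/2}\min\{q,m\}^{1/4}\lesssim n^{-1}\rho_n^{1-1/\kappa}\le\rho_n. \tag{5.3}$$
Write $z_i=d_i/m$ and $\bar z_1=\max\{1,z_1\}$. The $z_i$ range over a geometric progression of ratio two, and $\min\{q,d_1\}\le\bar z_1\min\{q,m\}$.

*Two nonzero entries.* Each pair $(z_1,z_2)$ arises from boundedly many $\ell$, and (5.3) gives
$$b(\ell)=\rho_n(z_1z_2)^{-\alpha},\qquad\nu(\ell)\lesssim\rho_nz_2^{1/2}\bar z_1^{1/4}.$$
The sum of $\nu(\ell)$ over $z_2\le z_1\le1$ is $O(\rho_n)$. For fixed $z_1>1$, use $\nu(\ell)$ when $z_2\le z_1^{-3/4}$ and $b(\ell)$ otherwise. The sum over $z_2$ is then at most a constant times $\rho_n(z_1^{-1/8}+z_1^{-\alpha/4})$, and summing over $z_1$ gives $O(\rho_n)$.

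*At least three nonzero entries.* Put $z=\bar z_1z_2\prod_{i\ge3}(d_i/n)$. Then
$$\nu(\ell)\lesssim\rho_nz^{1/2},\qquad b(\ell)\le\rho_n\big(z\,n\min\{1,z_1\}\big)^{-\alpha}.$$
We have $z_1\ge n/m$, $m\le n^{\kappa/(2\alpha)}$ and $\kappa<4\alpha$. Hence $n\min\{1,z_1\}\ge n^\gamma$, where $\gamma=\min\{1,2-\kappa/(2\alpha)\}>0$. Distinguishing whether $z\le n^{-\gamma/2}$, we obtain
$$\min\{b(\ell),\nu(\ell)\}\lesssim\rho_n(n^{-\gamma/4}+n^{-\alpha\gamma/2}).$$
There are only $O((1+\log n)^k)$ such indices. ∎

### 5.4 Conclusion

Let $g=y-F(x)$. The vectors $\widehat g_1,\widehat g_2$ are conditionally independent, with a common mean $\mu$ and covariance $\Gamma$.

The difference $\mu-\Pi_qg$ has three sources:

- The Taylor remainder is $O(n^{-s\alpha/(2\alpha+1)})$ by (2.1) and (5.1).
- The coordinates of $h$ beyond $2^Jn$ have norm at most $1/n$ and contribute $O(1/n)$.
- The discarded blocks contribute $O(\rho_n)$ by Lemmas 5.3 and 5.4.

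The same lemmas, together with $\|\Pi_qY^a\|_*\lesssim q^{1/4}n^{-1/2}\lesssim\rho_n$, control the noise. Thus, for some $v\asymp\rho_n$,
$$\|\mu-\Pi_qg\|\le v,\qquad\|\Gamma\|_{\rm F}\le v^2.$$

The statistic $S=\langle\widehat g_1,\widehat g_2\rangle$ has mean $\|\mu\|^2$ and variance
$$2\mu^\top\Gamma\mu+\|\Gamma\|_{\rm F}^2\le2v^2\|\mu\|^2+v^4.$$
Under $H_0$ we have $\|\mu\|\le v$. Under $H_1$ we have $\|g-\Pi_qg\|\le q^{-t}\le\rho_n$, so $\|\mu\|\ge\rho-\rho_n-v$.

Take $A^2=28/\eta$ and $C_*\rho_n^2=A^2v^2$. If $\rho\ge\rho_n+(2A+1)v$, Lemma 5.2 bounds each conditional error probability by $\eta/4$. Adding the failure probability of (5.1) under each hypothesis proves the theorem. ∎

## 6 Proof of Theorem 3.2

### 6.1 Description of the strategy

We draw the hypothesis and the priors together at random, and show that the resulting mixtures are close to their averages. This is the idea of soft covering in information theory [11, 19].

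Write $\mathbb P_\pi=\int\mathbb P_\theta\,\pi(d\theta)$, and let $\|\cdot\|_1$ be the $L_1$ distance between measures. It is convenient not to normalise the priors.

**Lemma 6.1.** *Let $\pi_0,\pi_1$ be finite measures on the parameter space, let $Q_0,Q_1$ be probability measures on the sample space, and put $\Delta_i=\|\mathbb P_{\pi_i}-Q_i\|_1$. Every test has risk at least*
$$1-\tfrac12\|Q_0-Q_1\|_1-\sum_{i=0}^1\big(2\Delta_i+\pi_i(H_i^c)\big).$$

*Proof.* Let $e_i\le1$ be the largest error probability under $H_i$. The mass of $\pi_i$ is at most $1+\Delta_i$. The error under $Q_i$ is therefore at most $e_i(1+\Delta_i)+\pi_i(H_i^c)+\Delta_i$. The errors under $Q_0$ and $Q_1$ sum to at least $1-\frac12\|Q_0-Q_1\|_1$. ∎

**Lemma 6.2.** *Let $\pi$ be a prior and $w\ge0$ a random function with $\mathbb Ew(x)=1$ for $\pi$-almost every $x$. Put $K(x,\tilde x)=\mathbb E[w(x)w(\tilde x)]$. Draw data from $\mathbb P_\pi$, and then draw $x,\tilde x$ independently from the posterior. Then*
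$$\mathbb E\|\mathbb P_{w\pi}-\mathbb P_\pi\|_1\le\big(\mathbb EK(x,\tilde x)-1\big)^{1/2}.$$

*Proof.* The density $d\mathbb P_{w\pi}/d\mathbb P_\pi$ is the posterior mean of $w$. Averaged over both $w$ and the data, it has mean one and second moment $\mathbb EK(x,\tilde x)$. Apply the Cauchy–Schwarz inequality. ∎

### 6.2 The first two terms

For the detection term, take $F=0$, $x=0$ and $q=\lceil n^{2/(4t+1)}\rceil$. For small $c$, the sphere of radius $cq^{-t}$ in the first $q$ coordinates lies in $\mathcal E_t$, and its radius is less than $\rho_{\rm lin}(\eta)$ by (2.3). Hence $\rho^*(\eta)\gtrsim n^{-2t/(4t+1)}$.

For the second term we put bumps on a packing, as in [16, 17], and label them at random. We state the construction in a form that also covers Theorem 4.1.

**Lemma 6.3.** *For $\delta>0$ there is $c=c(s,\delta)\in(0,1/4]$ with the following property. Let $\varepsilon\in(0,1)$, $0<R\le\sqrt{m/n}$ and $0\le a\le\sqrt{m/n}$. Put*
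$$r=10^{-3}\varepsilon^{2/m}R,\qquad h=c\min\{r,r^s\}.$$
*There are $4r$-separated points $x_j\in\mathbb R^m$ of norm at most $R$, labels $\iota_j\in\{0,1\}$ taking both values, and unit vectors $v_j\in\mathbb R^q$ such that:*

1. *The map $F(x)=-h\sum_j\iota_jv_j\chi(\|x-x_j\|^2/r^2)$ belongs to $C^s(\delta)$.*
2. *At noise variance $1/n$, every test of $\{(x_j,0):\iota_j=0\}$ against $\{(x_j,av_j):\iota_j=1\}$ has risk greater than $\beta_q(a\sqrt n)-\varepsilon$.*

*Proof.* A maximal $4r$-separated subset of the ball has $N\ge(R/4r)^m=250^m\varepsilon^{-2}$ points. The bumps have disjoint supports, so $\|D^jF\|\le C_shr^{-j}$ for $j\le k+1$. In particular,
$$\|D^kF(x)-D^kF(x')\|\le2C_shr^{-k}\min\{1,\|x-x'\|/r\}\le2C_shr^{-s}\|x-x'\|^{s-k}.$$
This gives the first claim for small $c$.

Choose all labels and unit vectors independently and uniformly, and put
$$\pi_0=\frac2N\sum_{\iota_j=0}\delta_{(x_j,0)},\qquad\pi_1=\frac2N\sum_{\iota_j=1}\delta_{(x_j,av_j)},\qquad Q_i=\mathbb E\,\mathbb P_{\pi_i}.$$
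Both $Q_i$ are product measures with the same first factor. Their second factors correspond to the point $0$ and to the uniform prior on the sphere of radius $a$. Thus $1-\frac12\|Q_0-Q_1\|_1=\beta_q(a\sqrt n)$.

Every parameter $\theta$ used here satisfies $\int(d\mathbb P_\theta/d\mathbb P_0)^2d\mathbb P_0=e^{n\|\theta\|^2}\le e^{2m}$. Independence over $j$ and the Cauchy–Schwarz inequality give
$$\mathbb E\Delta_i\le(2e^{2m}/N)^{1/2}<\varepsilon/4.$$
Some outcome therefore has $2\Delta_0+2\Delta_1<\varepsilon$. For this outcome neither $\pi_i$ vanishes, and Lemma 6.1 applies. ∎

Apply the lemma with
$$m=\lceil n^{1/(2\alpha+1)}\rceil,\quad R=m^{-\alpha},\quad q=1,\quad a=0,\quad\delta=L,\quad\varepsilon=1-\eta.$$
Regard $F$ as a map on $\ell_2$ that depends on the first $m$ coordinates and takes values in the first coordinate. All $x_j$ lie in $\mathcal E_\alpha$. The residual at $(x_j,0)$ vanishes if $\iota_j=0$. Otherwise it lies in $\mathcal E_t$ and has norm $h\asymp R^s$. Hence $\rho^*(\eta)\gtrsim n^{-s\alpha/(2\alpha+1)}$.

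### 6.3 The third term

**Priors.** Set $\varepsilon=(1-\eta)/11$ and $\vartheta=2\alpha/\max\{t,2\alpha\}$. For a small constant $c_1$ and a large constant $C_1$, let
$$m=\lceil C_1n^{\kappa/(2\alpha)}\rceil,\qquad q=\lfloor c_1m^\vartheta\rfloor,\qquad v^2=\frac{(2m)^{-2\alpha}}{4m},\qquad\omega=\frac{nv^2}{1+nv^2}.$$
Note that $\kappa/(2\alpha)=2/(4\alpha+1+\vartheta/2)$ and $m\omega^2\le n^2m^{-4\alpha-1}$. Given $c_1$, we can therefore choose $C_1$ so that, for large $n$,
$$1\le q\le c_1m,\qquad q^t\le m^{2\alpha},\qquad m\omega^2\le\sqrt q,\qquad\omega\le\tfrac12,\qquad m\ge4. \tag{6.1}$$

Let $x'$ and $x''$ be the first and second groups of $m$ coordinates of $x$. Under the prior $\pi$, these are independent $N(0,v^2I_m)$ vectors, all other coordinates vanish, and $y=0$.

Let $G:\mathbb R^m\times\mathbb R^m\to\mathbb R^q$ be a bilinear map with independent standard normal coefficients. Since $1-z_1z_2z_3\le\sum_i(1-z_i)$ on $[-1,1]^3$, the Sudakov–Fernique inequality gives $\mathbb E\|G\|\le2\sqrt m+\sqrt q\le3\sqrt m$. So the event $\Omega=\{\|G\|\le3\sqrt m/\varepsilon\}$ has probability at least $1-\varepsilon$. Define
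$$F(x)=c_2m^{-1/2}\chi(\|x\|^2)G(x',x''),$$
with values in the first $q$ coordinates. Choose the constant $c_2\le1$ so that, on $\Omega$, we have $F\in C^s(L)$ and $\|F(x)\|\le\|x\|^2$.

For fixed $x$ with $x',x''\neq0$, the vector
$$Z(x)=\frac{G(x',x'')}{\|x'\|\,\|x''\|}$$
is standard Gaussian. We reweight $\pi$ to make $Z(x)$ almost zero under the null and of order $\sqrt m$ under the alternative.

For $\delta,b\in(0,1)$, let $\mu_0=N(0,\delta^2I_q)$. Let $\mu_1$ be the mixture of $N(b\sqrt{m/q}\,e,I_q)$ over uniform $e\in\{-1,1\}^q$. Denote their densities with respect to $N(0,I_q)$ by $f_0,f_1$, and put $w_i(x)=f_i(Z(x))$. For every measurable $\psi\ge0$,
$$\mathbb E\int\psi(x,Z(x))w_i(x)\,\pi(dx)=\iint\psi(x,z)\,\pi(dx)\,\mu_i(dz). \tag{6.2}$$
Finally, let $\pi_0$ be the image of $w_0\pi$ under $x\mapsto(x,F(x))$, and let $\pi_1$ be the image of $w_1\pi$ under $x\mapsto(x,0)$. We take $Q_0=Q_1=\mathbb P_\pi$.

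**Statistical distance.** The posterior draws $x,\tilde x$ of Lemma 6.2 are jointly Gaussian, with correlation $\omega$ in each of the $2m$ coordinates. Let $R'$ be the cosine of the angle between $x'$ and $\tilde x'$, and define $R''$ likewise. These two variables are independent and identically distributed. Put $\Psi'=-\log(1-R'^2)\ge R'^2$, and define $\Psi''$ likewise.

**Lemma 6.4.** *For $0\le a\le m/8$, we have $\mathbb Ee^{a\Psi'}\le\exp(80a\sqrt q/m)$.*

*Proof.* If $x'/v$ and $\tilde x'/v$ have lengths $r_1,r_2$, their joint density is
$$(2\pi)^{-m}(1-\omega^2)^{-m/2}\exp\Big(-\frac{r_1^2+r_2^2-2\omega r_1r_2R'}{2(1-\omega^2)}\Big).$$
Use $2r_1r_2R'\le|R'|(r_1^2+r_2^2)$ and integrate out the lengths. The density of the two directions, relative to independent uniform directions, is at most
$$(1-\omega^2)^{m/2}(1-\omega|R'|)^{-m}\le e^{2m\omega|R'|}\le e^{8m\omega^2+m\Psi'/8}.$$
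For independent directions, $1-R'^2$ has law $\mathrm{Beta}(\frac{m-1}2,\frac12)$, which is stochastically larger than $\mathrm{Beta}(\frac{m-1}2,1)$. In that case $\Psi'$ is dominated by an exponential variable of rate $(m-1)/2$, so $e^{m\Psi'/4}$ has mean at most $3$. With (6.1), this gives
$$\mathbb Ee^{m\Psi'/8}\le3e^{8m\omega^2}\le e^{10\sqrt q}.$$
Jensen's inequality completes the proof. ∎

For fixed $x,\tilde x$, the Gaussian vectors $Z(x)$ and $Z(\tilde x)$ have cross-covariance $R'R''I_q$. Direct Gaussian integration gives the kernels
$$K_0=\big(1-(1-\delta^2)^2R'^2R''^2\big)^{-q/2},\qquad K_1=\mathbb E_U\exp(b^2mUR'R''),$$
where $U$ is the mean of $q$ independent random signs.

By convexity, $-\log(1-R'^2R''^2)\le R''^2\Psi'$. For small $c_1$, we may apply Lemma 6.4 first conditionally on $R''$ and then to $\Psi''$. This yields, uniformly in $\delta$,
$$\mathbb EK_0\le\mathbb Ee^{qR''^2\Psi'/2}\le\mathbb Ee^{40q^{3/2}\Psi''/m}\le e^{3200q^2/m^2}\le e^{3200c_1^2}.$$

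Next, $|R'R''|\le(\Psi'+\Psi'')/2$ and $\mathbb Ee^{\sqrt q|U|}\le2\sqrt e$. If $80b^2\le1$, Lemma 6.4 and Jensen's inequality give
$$\mathbb EK_1\le\mathbb Ee^{80b^2\sqrt q|U|}\le(2\sqrt e)^{80b^2}.$$

Fix $c_1$ and $b$ so that both bounds are at most $1+\varepsilon^2$. Lemma 6.2 gives $\mathbb E\Delta_1\le\varepsilon$. Under the null, replacing $y=F(x)$ by $y=0$ changes the law of the data by at most $\sqrt n\|F(x)\|\le2\sqrt n\|Z(x)\|$ in $L_1$. By (6.2),
$$\mathbb E\Delta_0\le\varepsilon+2\delta\sqrt{nq}=2\varepsilon\qquad\text{for }\delta=\varepsilon/(2\sqrt{nq}).$$

**Conclusion.** Let $\mathcal G_0$ be the set of $x$, supported on the first $2m$ coordinates, for which both $\|x'\|^2$ and $\|x''\|^2$ lie in $[mv^2/2,2mv^2]$. Let
$$\mathcal G_1=\mathcal G_0\cap\{\|Z(x)\|\ge b\sqrt m/2\}.$$
By (6.2) and Chebyshev's inequality, $\mathbb E(w_i\pi)(\mathcal G_i^c)\le\varepsilon$ for large $n$. There is consequently a realisation of $G$ with
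$$2\Delta_0+2\Delta_1+(w_0\pi)(\mathcal G_0^c)+(w_1\pi)(\mathcal G_1^c)+\mathbf 1_{\Omega^c}\le9\varepsilon<1-\eta.$$
In particular, $\Omega$ holds for this realisation.

On $\mathcal G_0$ we have $\|x\|\le(2m)^{-\alpha}$, so $x\in\mathcal E_\alpha$ and $(x,F(x))$ satisfies $H_0$. On $\mathcal G_1$,
$$\frac{c_2b}{16}(2m)^{-2\alpha}\le\|F(x)\|\le(2m)^{-2\alpha}\le q^{-t}.$$
Hence $(x,0)$ satisfies $H_1$ with $\rho\asymp m^{-2\alpha}\asymp n^{-\kappa}$. By Lemma 6.1, every test has risk greater than $\eta$. Taking the hardest of the three constructions proves Theorem 3.2. ∎

## 7 Proof of Theorem 4.1

### 7.1 Upper bound

**Localisation.** Put $\delta=1-(1+\varepsilon)^{-2}$. Split $Y$ into one copy $Y^*$ with noise level $\sigma=(1+\varepsilon)/\sqrt n$ and $2k+2$ copies $U,V,Y^{a,i}$ with noise level $\tau=\sqrt{(2k+2)/(\delta n)}$. Let $K^2=8/\varepsilon$ and $r=K\tau\sqrt d$. For a constant $\gamma\in(0,1)$ fixed below, choose $c$ so that $d\le cn$ implies
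$$r\le1/7,\qquad Lr\le1/2,\qquad9Lr\tau\le\gamma\sigma.$$

Fix a dense sequence in $M$, and let $p$ be its first point with $\|U-p\|<2r$. Reject if there is none. Otherwise let $\Pi$ project onto $T_p$, put $x_0=\Pi(V-p)$, and reject if $\|x_0\|>4r$. Write $\theta-p=x+y$ with $x\in T_p$ and $y\in T_p^\perp$.

Outside an event of probability $2/K^2=\varepsilon/4$, we have $\|U-\theta\|\le r$ and, if $p$ exists, $\|x_0-x\|\le K\tau\sqrt m$. We condition on $U,V$ satisfying these bounds. Under the null, neither rejection then occurs, so it remains to treat the case in which the procedure continues.

In that case $\|\theta-p\|\le3r$ and $\|x+F_p(x)\|\le6r<1$. Thus $g=y-F_p(x)$ vanishes under the null, and in general $\|g\|\ge\operatorname{dist}(\theta,M)$.

**The statistic.** With $Z_{a,i}=\Pi(Y^{a,i}-p)-x_0$ and $Y_\perp=(I-\Pi)(Y^*-p)$, define
$$\widehat F_a=\sum_{j=0}^k\frac1{j!}D^jF_p(x_0)[Z_{a,1},\dots,Z_{a,j}],\qquad S=\sigma^{-2}\langle Y_\perp-\widehat F_1,Y_\perp-\widehat F_2\rangle.$$

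In any unit direction, the linear term of $\widehat F_a$ has standard deviation at most $\tau\|DF_p(x_0)\|\le4Lr\tau$. Expand each term of order $j\ge2$ into means and noises. Since $\tau\sqrt m$ and $\|x-x_0\|$ are at most $r$, Lemma 5.1 bounds the standard deviation of that term by $2^jL\tau r^{j-1}/j!$. Summing gives
$$\|\operatorname{Cov}\widehat F_a\|_{\rm op}\le(9Lr\tau)^2\le\gamma^2\sigma^2.$$

Let $W=(Y_\perp-\mathbb E\widehat F_1)/\sigma$. Then $\|W\|^2\sim\chi_q^2(\lambda^2)$, where by (2.1)
$$\big|\lambda-\|g\|/\sigma\big|\le B:=L(K\tau\sqrt m)^s/\sigma.$$
Moreover,
$$\mathbb E[S\mid W]=\|W\|^2,\qquad\operatorname{Var}(S\mid W)\le2\gamma^2\|W\|^2+\gamma^4q. \tag{7.1}$$
Under the null, $\lambda\le B$. Under the alternative in (a), $\lambda\ge\beta_q^{-1}(\eta)+C'B$, where $C'$ can be made arbitrarily large by increasing $C$.

**Case 1: $B^2\le\gamma\sqrt q$.** Reject when $S>u$, where $u$ attains the minimum defining $\beta_q(z)$ at $z=\beta_q^{-1}(\eta)$. Markov's inequality gives $u\le(q+z^2)/(1-\eta)\lesssim q$.

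For $a\le1$, a noncentral $\chi_q^2$ law gives mass $O(\sqrt a)$ to any interval of length $2a\sqrt q$, uniformly in its parameters. For $q\le2$, this follows by conditioning on all but one Gaussian coordinate. For $q\ge3$, the law is a convolution with $\chi_{q-1}^2$, whose density is $O(q^{-1/2})$.

Apply (7.1) and Chebyshev's inequality on the event $|\|W\|^2-u|>a\sqrt q$. For every $\lambda$, we obtain
$$\big|\mathbb P(S>u)-\mathbb P(\|W\|^2>u)\big|\lesssim\sqrt a+\gamma^2/a^2.$$
Under the null, the standard Gaussian vector $\zeta=W-\mathbb EW$ satisfies $\mathbb E|\|W\|^2-\|\zeta\|^2|\le B^2+2B\le3\sqrt{\gamma q}$. Hence
$$\mathbb P(\|W\|^2>u)\le\mathbb P(\chi_q^2>u)+O(\sqrt a+\sqrt\gamma/a).$$
Under the alternative, $\|W\|^2$ is stochastically larger than $\chi_q^2(z^2)$. Taking $a=\gamma^{1/4}$, the conditional risk is at most $\eta+O(\gamma^{1/8})$. Fix $\gamma$ so that this is at most $\eta+\varepsilon/2$.

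**Case 2: $B^2>\gamma\sqrt q$.** Put $v=B/\sqrt\gamma\ge\max\{B,q^{1/4}\}$. By (7.1), $S-q$ has mean $\lambda^2$ and variance at most $7(q+\lambda^2)\le7(v^4+v^2\lambda^2)$. Apply Lemma 5.2 with $A^2=28/\varepsilon$ and $C'\ge2A/\sqrt\gamma$. The conditional risk is at most $\varepsilon/2$.

Localisation adds at most $\varepsilon/2$ to the risk, which proves (a). For the upper bound in (c), reject when $\operatorname{dist}(Y,M)>\sqrt{2d/(\eta n)}$ and apply Markov's inequality to $\|Y-\theta\|^2$.

### 7.2 Lower bounds

We first check that the graphs from Lemma 6.3 are admissible.

**Lemma 7.1.** *There is $\delta=\delta(s,L)>0$ such that the graph of every $F:\mathbb R^m\to\mathbb R^q$ in $C^s(\delta)$ belongs to $\mathcal M$.*

*Proof.* Let $p=(x_p,F(x_p))$, and let $T_p$ be the range of $Ax=(x,DF(x_p)x)$. The inverse $A^{-1}:T_p\to\mathbb R^m$ is a contraction. Substituting $x=x_p+A^{-1}z$ parametrises the graph as $p+z+e(z)$, where $e\in C^s(2\delta)$, $e(0)=0$ and $De(0)=0$.

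Let $e_1,e_2$ be the components of $e$ in $T_p$ and $T_p^\perp$. For $\delta\le1/4$, the map $\mathrm{id}+e_1$ has a global 2-Lipschitz inverse $\psi$, with $D\psi=(I+De_1\circ\psi)^{-1}$.

Repeated differentiation expresses each derivative of $F_p=e_2\circ\psi$ of order at most $k$ as a sum of compositions of $D\psi$ and the maps $D^ie_1\circ\psi$, with exactly one factor $D^ie_2\circ\psi$, where $i\le k$. The number of terms and factors depends only on $k$. Every factor is bounded and $(s-k)$-Hölder with constants depending only on $s$, and the constants of the $e_2$ factor are $O(\delta)$. Hence $F_p\in C^s(C_s\delta)$. ∎

**Part (b).** Linear subspaces belong to $\mathcal M$, which gives the first assertion. For the second, apply Lemma 6.3 with $\delta$ from Lemma 7.1 and
$$R=\sqrt{m/n}\le1,\qquad a=\min\{\rho_{\rm lin}(\eta+\varepsilon),R\}.$$
Let $M$ be the graph of the resulting $F$. It contains the null points, and every test between the two point sets has risk greater than $\eta$.

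Consider an alternative point $(x_j,av_j)$ and a point $(x,F(x))\in M$. If $\|x-x_j\|\le r$, then $F(x)=-hv_j$, so their distance is at least $a+h$. Otherwise, since $\|F\|\le h$ and $4h\max\{a,h\}\le r^2$, their squared distance is at least
$$r^2+(a-h)_+^2\ge(a+h)^2.$$
Thus $\rho_{\mathcal M}(\eta)\ge a+h$, as claimed.

**Part (c).** If $m\ge d/2$, repeat the construction with $a=0$, $\varepsilon=1-\eta$ and $R=\sqrt{m/n}\ge1$. The separation is at least $h\asymp R$.

If $q>d/2$, apply Lemma 6.3 with $q$ in place of $m$, and with $R=\sqrt{q/n}$, $a=0$ and $\varepsilon=1-\eta$. Set
$$M=\mathbb R^m\times\{x_j:\iota_j=0\}.$$
For large $d/n$ these planes are at least $4r\ge1$ apart, so $M\in\mathcal M$. The alternatives $(0,x_j)$ with $\iota_j=1$ are at distance at least $4r\asymp\sqrt{d/n}$ from $M$. ∎

### 7.3 Conclusion

It remains to prove Corollary 4.2. The rate follows from (a), (b) and (2.3).

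The functions of $\eta$ in (2.2) are continuous and monotone, and their limit is continuous and positive. The convergence is therefore locally uniform. It follows that $\rho_{\rm lin}(\eta\pm\varepsilon)/\rho_{\rm lin}(\eta)\to1$ as $\varepsilon\to0$, uniformly in $q$.

The condition in the corollary is equivalent to $(m/n)^{s/2}=o(\rho_{\rm lin}(\eta))$. If it holds, apply (a) at level $\eta-\varepsilon$, pass to the limit along the sequence, and then let $\varepsilon\to0$.

If it fails, then $(m/n)^{s/2}\ge c'\rho_{\rm lin}(\eta)$ along a subsequence, for some $c'>0$. Along that subsequence, $m\to\infty$ and $\rho_{\rm lin}(\eta)=o(\sqrt{m/n})$. Applying (b) and then letting $\varepsilon\to0$ gives
$$\liminf\frac{\rho_{\mathcal M}(\eta)}{\rho_{\rm lin}(\eta)}\ge1+cc'>1.\qquad∎$$

## References

[1] E. Aamari and C. Levrard. Nonasymptotic rates for manifold, tangent space and curvature estimation. *Ann. Statist.* 47 (2019).

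[2] I. Andrews and A. Mikusheva. A geometric approach to nonlinear econometric models. *Econometrica* 84 (2016).

[3] P. J. Bickel and Y. Ritov. Estimating integrated squared density derivatives: sharp best order of convergence estimates. *Sankhyā A* 50 (1988).

[4] G. Blanchard, A. Carpentier and M. Gutzeit. Minimax Euclidean separation rates for testing convex hypotheses in $\mathbb R^d$. *Electron. J. Stat.* 12 (2018).

[5] A. D. Bull and R. Nickl. Adaptive confidence sets in $L^2$. *Probab. Theory Related Fields* 156 (2013).

[6] A. Carpentier. Testing the regularity of a smooth signal. *Bernoulli* 21 (2015).

[7] L. Comminges and A. S. Dalalyan. Minimax testing of a composite null hypothesis defined via a quadratic functional in the model of regression. *Electron. J. Stat.* 7 (2013).

[8] G. Gayraud and C. Pouet. Adaptive minimax testing in the discrete regression scheme. *Probab. Theory Related Fields* 133 (2005).

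[9] E. Giné and R. Nickl. *Mathematical Foundations of Infinite-Dimensional Statistical Models.* Cambridge University Press, 2016.

[10] M. Gutzeit. Minimax $L_2$-separation rate in testing the Sobolev-type regularity of a function. arXiv preprint, 2019.

[11] T. S. Han and S. Verdú. Approximation theory of output statistics. *IEEE Trans. Inform. Theory* 39 (1993).

[12] I. A. Ibragimov, A. S. Nemirovskii and R. Z. Khas'minskii. Some problems on nonparametric estimation in Gaussian white noise. *Theory Probab. Appl.* 31 (1987).

[13] Yu. I. Ingster and I. A. Suslina. *Nonparametric Goodness-of-Fit Testing Under Gaussian Models.* Springer, 2003.

[14] A. Juditsky and A. Nemirovski. On nonparametric tests of positivity/monotonicity/convexity. *Ann. Statist.* 30 (2002).

[15] V. Koltchinskii and M. Li. Functional estimation in high-dimensional and infinite-dimensional models. arXiv preprint, 2023.

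[16] V. Koltchinskii and M. Zhilova. Efficient estimation of smooth functionals in Gaussian shift models. *Ann. Inst. Henri Poincaré Probab. Stat.* 57 (2021).

[17] A. Nemirovski. Topics in non-parametric statistics. In *Lectures on Probability Theory and Statistics (Saint-Flour 1998)*. Springer, 2000.

[18] J. Robins, L. Li, E. Tchetgen and A. van der Vaart. Higher order influence functions and minimax estimation of nonlinear functionals. In *Probability and Statistics: Essays in Honor of David A. Freedman*. IMS, 2008.

[19] A. D. Wyner. The common information of two dependent random variables. *IEEE Trans. Inform. Theory* 21 (1975).
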